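# Quadratically Constrained Myopic Adversarial Channels with Short Keys: The Threshold and a Cubic Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter of power $P$ faces a jammer of power $N$, who knows the code and sees the whole codeword through Gaussian noise of variance $\sigma^2$. With an unlimited secret key, the capacity $C_{\rm rand}$ is known, and it is positive exactly when $\Delta=P+\sigma^2-N>0$. With a short key, or with list decoding and no key, no positive rate was known for $N>\max\{P,(P+\sigma^2)/4\}$.

We show that private noise at the encoder gives a positive rate whenever $\Delta>0$. As $\Delta\downarrow0$, where $C_{\rm rand}$ has order $\Delta^2$, the short-key capacity is
$$(1+o(1))\,\frac{p\,\Delta^3}{27\sigma^4(\sigma^2+p)^2}\ \text{ nats},\qquad p=\min\{P,\sigma^2\}.$$
It is $(1-o(1))C_{\rm rand}$ as $P\Delta/\sigma^4\to\infty$, and we determine it within an absolute constant factor for all parameters. The converse holds for arbitrary stochastic encoders. It uses a transport inequality for Bayesian estimation errors and the spectrum of the posterior-resampling operator.

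## I. Introduction and prior work

Alice sends a message to Bob in the presence of a jammer, James. She transmits $X\in\mathbb R^n$ with $|X|^2\le nP$. James observes $Z=X+\sigma G_z$, where $G_z$ is standard Gaussian. After seeing all of $Z$, he chooses $S$ with $|S|^2\le nN$, and Bob receives $Y=X+S$.

This is an arbitrarily varying channel [2] with a *myopic* adversary [7]. At $\sigma=0$ it is Blachman's omniscient channel [3]. At $\sigma=\infty$ it is the oblivious channel of Hughes and Narayan [4] and Csiszár and Narayan [5]. In both extreme cases, a key of $O(\log n)$ bits achieves the same rate as an unlimited key [1], [8], [17].

For intermediate $\sigma$ this is less clear. We scale so that $\sigma^2=1$, and write
$$\Delta=P+1-N,\qquad p=\min\{P,1\},\qquad \alpha=\sqrt{N/(P+1)}.$$
Sarwate [6] found the capacity with an unlimited key; see also [1]:
$$C_{\rm rand}=\begin{cases}\frac12\ln\frac PN,& N\le \frac{P^2}{P+1},\\[2pt] \frac12\ln\Big(1+\frac{P(1-\alpha)^2}{\alpha^2}\Big),& \frac{P^2}{P+1}\le N<P+1,\\[2pt] 0,&N\ge P+1.\end{cases}\tag{1}$$

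Zhang, Vatedka, Jaggi and Sarwate [1] showed that a logarithmic key, or keyless list decoding, achieves $C_{\rm rand}$ when $N<\max\{P^2/(P+1),(P+1)/4\}$. They left open the region
$$\mathcal O=\Big\{(P,N):\ \max\Big\{\frac{P^2}{P+1},\frac{P+1}4\Big\}\le N<P+1\Big\}.$$
There their lower bound is the omniscient rate $\frac12\ln(P/N)$, which is vacuous for $N\ge P$. Their codes use no private randomness, and they suggested that such randomness might raise the achievable rates. This paper studies $\mathcal O$ for general stochastic encoders.

### A. Organization of the paper

Section II summarizes the results and the methods, and Section III compares them with earlier work. Sections IV and V give notation and preliminaries, and Section VI states the theorems. Sections VII and VIII prove the converses, and Section IX proves achievability. Section X lists open questions. Auxiliary proofs are in the appendices.

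## II. Overview of results and proof techniques

### A. Overview of results

Let $C_{\rm short}$ be the capacity with a stochastic encoder and a key of $o(n)$ bits.

- **Threshold.** $C_{\rm short}$ is positive exactly when $C_{\rm rand}$ is. Deterministic encoders have capacity zero for $N>\max\{P,(P+1)/4\}$, so private randomness is essential there.
- **Near the threshold.** $C_{\rm short}$ vanishes like $\Delta^3$, and we find the exact constant for every $P$. For $P\ge1$ it is $1/108$.
- **High SNR.** When $P\Delta$ is large, a logarithmic key achieves almost all of $C_{\rm rand}$.
- **All of $\mathcal O$.** The ratio $C_{\rm short}/C_{\rm rand}$ equals $\min\{1,(P+1)\Delta\}$ up to absolute constants.

The same statements hold for keyless list decoding with constant list size.

| Regime within $\mathcal O$ | Lower bound in [1] | Upper bound in [1] | This work |
|---|---|---|---|
| $\Delta\downarrow0$, $P$ fixed | $0$ | $\sim\frac{P\Delta^2}{8(P+1)^2}$ | $\sim\frac{p\Delta^3}{27(1+p)^2}$ |
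| $P\Delta\to\infty$ | $[\frac12\ln\frac PN]_+$ | $C_{\rm rand}$ | $\sim C_{\rm rand}$ |
| everywhere | $[\frac12\ln\frac PN]_+$ | $C_{\rm rand}$ | $\asymp C_{\rm rand}\min\{1,(P+1)\Delta\}$ |

We do not obtain an exact formula at fixed interior points of $\mathcal O$. We also do not treat unique decoding without a key, which contains the spherical-code problem at $\sigma=0$.

### B. Proof techniques for converse results

A converse for stochastic encoders must show that the part of $X$ which James cannot estimate looks like Gaussian noise to Bob. This is not automatic, because Alice may hide a code in it.

We draw a second sample from James's posterior. His estimation error then becomes a conditional mean of the difference of two exactly Gaussian vectors. Consequently, an observer who learns little about the codeword can predict very little of that error, whatever the input distribution. This gives the order $\Delta^3$.

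For the constant, we express every relevant quantity through the spectral measure of the posterior-resampling operator. The problem becomes a one-dimensional moment inequality, which is tight for our code.

### C. Proof techniques for achievability results

Each message selects a low-dimensional subspace, and Alice fills that subspace with strong private Gaussian noise. James may decode the message and cancel most of the noise. His estimation error remains, however, and has variance nearly $1$ per dimension. To conceal the subspace he must add the same variance in every other direction. Cancelling costs about $P$ and concealing costs about $1$.

## III. Comparison with other works

The model, the bound $C_{\rm short}\le C_{\rm rand}$, and the solution outside $\mathcal O$ are from [1] and [6]. The converse there uses attacks that are linear in $Z$. Ours subtract a nonlinear Bayesian estimate.

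The closest antecedent of our code is the overlay code of Graves, Beemer, Kliewer, Kosut and Yu [9]. They add noise whose variance depends on the message, so that a myopic adversary cannot forge a message undetected. We use such noise to carry information under jamming. Private noise also appears in the myopic erasure codes of Dey, Jaggi, Langberg and Sarwate [10]. Haddadpour et al. [11] study stochastic Gaussian codes against a jammer who knows only the message.

The passage from lists to short keys is due to Langberg [8]. Exchanging a signal with a posterior sample is the Nishimori identity [15]. Adding weak side information to force concentration is the pinning method; see Montanari [16].

## IV. Notation

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\|V\|^2=\mathbb E|V|^2/n$ for a random vector $V$. **All entropies, mutual informations $I$ and divergences $\mathrm{KL}$ are in nats and are divided by $n$.** Conditional divergences are averaged over the conditioning variable.

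An *observation of $V$ at SNR $t$* is $tV+\sqrt t\,G$, with $G$ an independent standard Gaussian vector. The letter $B$ denotes an independent standard Brownian motion in $\mathbb R^n$. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants.

## V. Preliminaries

**Codes.** The message is uniform on $e^{nR}$ values. Alice and Bob share an independent uniform key of $o(n)$ bits. Let $U$ denote the pair (message, key), whose entropy is $R+o(1)$. Alice may use unlimited private randomness. Bob outputs a list of $e^{o(n)}$ messages.

A rate is achievable if the probability that the list misses the message tends to zero, uniformly over randomized attacks. $C_{\rm short}$ is the supremum of achievable rates. The converse in [1] gives $C_{\rm short}\le C_{\rm rand}$, on using the list form of Fano's inequality.

**Splitting.** For $0<t<1$, James can draw a standard Gaussian $G_0$ and form $W=tZ+\sqrt{t(1-t)}\,G_0$ and $Z'=(Z-W)/(1-t)$. Then
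$$W=tX+\sqrt t\,G,\qquad Z'=X+\frac{G_2}{\sqrt{1-t}},\qquad G_z=\sqrt t\,G+\sqrt{1-t}\,G_2,\tag{2}$$
where $G$ and $G_2$ are independent standard Gaussians.

**Fact 1** ([13]). If $Q$ is Gaussian with covariance at most the identity, then any law $Q'$ satisfies $|\mathrm{mean}(Q')-\mathrm{mean}(Q)|^2/n\le2\,\mathrm{KL}(Q'\|Q)$.

**Fact 2** ([12], [14]). Let $Y_u=uV+B_u$, where $\|V\|<\infty$ and $B$ is independent of $(V,\Theta)$.

(a) $I(V;Y_s|\Theta)=\frac12\int_0^s\|V-\mathbb E[V|Y_u,\Theta]\|^2du\le\frac s2\|V\|^2$.

(b) Let $Q$ be the law of a diffusion with unit noise and drift $a_u(Y_u,\Theta)$ affine in $Y_u$. Then
$$\mathrm{KL}(P_{Y_s|\Theta}\|Q_{Y_s|\Theta})\le\frac12\int_0^s\|\mathbb E[V|Y_u,\Theta]-a_u\|^2du.$$

**Fact 3** (Hermite expansion). If standard Gaussian vectors $G,G_1$ are jointly Gaussian with cross-covariance $J^{-1/2}$ times the identity, then $\operatorname{Var}\mathbb E[f(G)|G_1]\le J^{-1}\operatorname{Var}f(G)$.

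Lemmas 1 and 2 are proved in Appendix A.

**Lemma 1 (conditional Fano).** Consider a reliable code sequence and events $\mathcal E$ whose probability is bounded away from zero. Suppose that, given $\mathcal E$, a planned attack meets the power constraint with probability at least $1-\eta-o(1)$. Then its planned output satisfies $(1-\eta)R\le I(U;Y|\mathcal E)+o(1)$.

**Lemma 2 (flat window).** Let $F$ be a bounded random vector. Let $v(s)$ be its minimum mean-square error, in the norm $\|\cdot\|$, given a variable $\mathcal W$ and a fresh observation of $F$ at SNR $s$. For every $\Theta$ and $w>0$,
$$\|\mathbb E[F|\mathcal W,\Theta]-\mathbb E[F|\mathcal W]\|^2\le v(0)-v(w)+\frac2w I(\Theta;F|\mathcal W).$$

The next lemma is the basis of both converses.

**Lemma 3 (replica inequality).** Let $\mathcal W$ include an observation $W=tX+\sqrt t\,G$, and put $\hat X=\mathbb E[X|\mathcal W]$. After conditioning on any event whose probability is bounded away from zero, every $\Theta$ satisfies
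$$\|\mathbb E[X-\hat X|\Theta]\|^2\le\frac8t\,I(\Theta;X,\mathcal W)+o(1).$$

*Proof.* Draw $X'$ from the original posterior of $X$ given $\mathcal W$, independently of everything else. Put $G'=(W-tX')/\sqrt t$. Since $(X',\mathcal W)$ and $(X,\mathcal W)$ have the same law, $G'$ is standard Gaussian. Moreover,
$$\mathbb E[X-\hat X|\Theta]=\mathbb E[X-X'|\Theta]=t^{-1/2}\,\mathbb E[G'-G|\Theta].$$

Conditioning on the event moves the laws of $G$ and $G'$ by $O(1/n)$ in divergence. Fact 1 therefore gives $\|\mathbb E[G|\Theta]\|^2\le2I(\Theta;G)+o(1)$, and likewise for $G'$. Finally, $I(\Theta;G)\le I(\Theta;X,\mathcal W)$ and $I(\Theta;G')\le I(\Theta;\mathcal W)$. ∎

## VI. Formal statements of main results

**Theorem 1.**

(a) $C_{\rm short}>0$ if and only if $\Delta>0$.

(b) For each fixed $P$, as $\Delta\downarrow0$,
$$C_{\rm short}=(1+o(1))\frac{p\,\Delta^3}{27(1+p)^2}.$$

(c) On $\mathcal O$, $\ C_{\rm short}\ge\big(1-O((P\Delta)^{-1/4})\big)C_{\rm rand}$, with an absolute implied constant.

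(d) On $\mathcal O$, $\ C_{\rm short}\asymp C_{\rm rand}\min\{1,(P+1)\Delta\}$.

All the lower bounds hold with no key and a constant list size. They also hold with unique decoding and an $O(\log n)$-bit key.

Theorem 1 is deduced in Section IX-E from the next three results.

**Theorem 2.** If $0<\Delta\le1/100$, then $C_{\rm short}\le334\,p\Delta^3$.

**Theorem 3.** For each $P$,
$$\limsup_{\Delta\downarrow0}\frac{C_{\rm short}}{\Delta^3}\le\frac p{27(1+p)^2}.$$

**Theorem 4.** Let $0<q\le p$ and $v>q$, and suppose that $\Delta'=\Delta-(1+q)^2/(1+v)$ lies in $(0,2]$. Every rate below
$$\Big(1+\frac q{\sqrt{1+v}}\Big)^{-2}\left[\frac{8(P-q)}{\Delta'^2}+\frac{4v}{q\min\{\Delta',1\}^2}\right]^{-1}\tag{3}$$
is achievable in both senses of Theorem 1.

For comparison, Appendix B proves the following simple fact.

**Proposition 5.** If $X$ must be a function of $U$, the short-key capacity is zero for $N>\max\{P,(P+1)/4\}$.

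## VII. Theorem 2: The order of the capacity near the threshold

James splits his observation as in (2) with $t=\Delta$, and computes $\hat X=\mathbb E[X|W]$. The quantity $P-|\hat X|^2/n$ lies in $[0,P]$. Divide this range into intervals of length $p$. Let $\mathcal E$ be the event that the quantity lies in the most likely interval, $[M,M+p]$.

Set $\beta=3\Delta/(1+M)$ and plan the attack
$$S=-\hat X-(1-\beta)(Z'-\hat X).$$
By convexity, on $\mathcal E$ we have $|(1-\beta)X+\beta\hat X|^2\le n(P-\beta M)$. Hence, with conditional probability tending to one,
$$\frac{|S|^2}n\le P-\beta M+\frac{(1-\beta)^2}{1-\Delta}+o(1)\le P+1-1.9\Delta+o(1)<N.$$

The output is $Y=\beta(X-\hat X)-(1-\beta)G_2/\sqrt{1-t}$. It is equivalent to $Y_s$, where $Y_u=u(X-\hat X)+B_u$ and
$$s=\frac{\beta^2(1-t)}{(1-\beta)^2}\le\frac{10\Delta^2}{(1+M)^2}.$$

Work conditionally on $\mathcal E$. This event is determined by $W$, so $\|X-\hat X\|^2\le M+p$. Fact 2(a) then gives
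$$I(Y_u,U;X,W)\le R+\frac u2(M+p)+o(1).$$
Apply Lemma 1, then Fact 2(b) with zero drift, then Lemma 3. Up to $o(1)$ terms,
$$R\le\frac12\int_0^s\|\mathbb E[X-\hat X|Y_u,U]\|^2du\le\frac{4s}tR+\frac{s^2}t(M+p).$$
Here $4s/t\le0.4$. Also $(M+p)/(1+M)^4\le2p$, because $M\le P$. Thus $0.6R\le200p\Delta^3$. ∎

## VIII. Theorem 3: The exact constant

Fix $P$ and a large number $J$. We let $n\to\infty$ first and omit terms that vanish with $n$. In this section, constants in $O(\cdot)$ depend only on $P$. The symbol $o(\cdot)$ refers to $\Delta\to0$ with $P$ and $J$ fixed, uniformly in the code. By Theorem 2, $R=O(\Delta^3)$.

### A. The attack

The minimum mean-square error of $X$ is a monotone function of the SNR, with values in $[0,P]$. By pigeonhole, there is
$$t=\frac{\Delta}{6(1+p)}+O(\Delta^{5/4})$$
such that this error drops by $O(\Delta^{1/4})$ between $t$ and $t+\Delta^{3/2}$.

Put $T=Jt$. James splits $Z$ at SNR $T$ and obtains $Z_1=TX+\sqrt T\,G_1$. Let $W=tX+\sqrt t\,G$ be a degraded version of $Z_1$. Then
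$$\sqrt T\,G_1=\sqrt t\,G+\sqrt{T-t}\,G^\perp,\qquad G_z=\sqrt T\,G_1+\sqrt{1-T}\,G_2,$$
where $G,G^\perp,G_2$ are standard Gaussians, independent of each other and of $(U,X)$. Define
$$\hat X=\mathbb E[X|W],\qquad\bar X=\mathbb E[\hat X|Z_1],\qquad H=X-\bar X,\qquad h=X-\mathbb E[\hat X|X].$$

Divide the range $[-P,P]$ of $\langle X,\mathbb E[\hat X|X]\rangle/n$ into intervals of length $\Delta^{1/8}$. Let $\mathcal E$ be the event that this quantity falls in the most likely interval, and write $P-M$ for its left endpoint. The event $\mathcal E$ depends only on $X$ and has probability $\Omega(\Delta^{1/8})$.

From now on we condition on $\mathcal E$, keeping the functions $\hat X,\bar X,h$ as defined above. Fact 3, applied for each value of $X$, gives
$$\|H-h\|^2\le A/J,\qquad\text{where } A:=\|\hat X-\mathbb E[\hat X|X]\|^2\le P.\tag{4}$$

James plans $S=-(1-c)Z-c\bar X$ with $0<c\le\Delta$. To bound its power, note three facts:

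- $|Z|^2/n\le P+1$ and $|\bar X|^2/n\le P$.
- $\langle G_z,\bar X\rangle/n\le\sqrt{TP}$, since $G_2$ is independent of $\bar X$.
- By (4) and Markov's inequality, $\langle X,\bar X\rangle/n\le P-M+\Delta^{1/8}+PJ^{-1/4}$ with probability at least $1-J^{-1/2}$.

With that probability,
$$|S|^2/n<P+1-2c(1+M-\zeta),\qquad\zeta=PJ^{-1/4}+o(1).$$
We take $c=\Delta/(2(1+M-\zeta))$, which makes the right side equal to $N$.

### B. Bob's observation

Put $b=c/(1-c)$ and $V=\sqrt T\,G_1-bH$. Then $-Y/(1-c)=V+\sqrt{1-T}\,G_2$. So $Y$ is equivalent to $Y_u=uV+B_u$ at time $u=1/(1-T)$.

If $H$ were zero, this process would have drift $TL_u$, where $L_u=Y_u/(1+uT)$. Write $\mathbb E_u=\mathbb E[\,\cdot\,|Y_u,U]$. Lemma 1 and Fact 2(b) give
$$(1-J^{-1/2})R\le\frac12\int_0^{1/(1-T)}\big\|\big(\sqrt T\,\mathbb E_uG_1-TL_u\big)-b\,\mathbb E_uH\big\|^2du.\tag{5}$$
We bound the two terms separately, using the following lemma.

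**Lemma 4.** Let $\Gamma=(\Gamma_1,\Gamma_2)$ be a pair of independent standard Gaussian vectors, independent of $\Xi$. Suppose that
$$Y_u=u\big(\sqrt t\,\Gamma_1+\sqrt{T-t}\,\Gamma_2+V'\big)+B_u.$$
Let $f$ be a function of $\Xi$, and let $Q$ be the law obtained by replacing $V'$ with $f$. For every $\Theta$,
$$\mathbb E[\Gamma|Y_u,\Theta]=\big(\sqrt t,\sqrt{T-t}\big)\,\frac{Y_u-u\,\mathbb E[f|Y_u,\Theta]}{1+uT}+e,$$
where
$$\|e\|^2\le2\,\mathrm{KL}(P_{Y_u|\Gamma,\Xi}\|Q_{Y_u|\Gamma,\Xi})+2I(\Theta;\Gamma|Y_u,\Xi).$$

*Proof.* Under $Q$, the law of $\Gamma$ given $(Y_u,\Xi)$ is Gaussian. Its mean is $(\sqrt t,\sqrt{T-t})(Y_u-uf)/(1+uT)$, and its covariance is at most the identity. Apply Fact 1 conditionally on $(Y_u,\Xi,\Theta)$, use the chain rule for divergence, and average over $\Xi$. ∎

First take $\Gamma=(G,G^\perp)$, $\Xi=X$, $f=-bh$ and $\Theta=U$. By (4), the divergence is at most $ub^2A/(2J)$. The information term is zero. Hence
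$$\|\sqrt T\,\mathbb E_uG_1-TL_u\|\le b\sqrt{utA}+o(\Delta^{3/2}),\tag{6}$$
$$\|\mathbb E_uG-\sqrt t\,L_u\|\le O(\Delta J^{-1/2})+o(\Delta).\tag{7}$$

### C. A pinned replica

Let $F=tX+bh$. This is a function of $X$ with $|F|=O(\Delta\sqrt n)$. For the analysis only, introduce an observation $\Psi$ of $F/\Delta$ at SNR $\Lambda$, and put $\mathcal W=(W,\Psi)$.

By pigeonhole, choose $\Lambda\le\Delta^{7/4}$ so that increasing it by $\Delta^{15/8}$ lowers the mean-square error of $F/\Delta$ by only $O(\Delta^{1/8})$. Lemma 2 then gives
$$\|\mathbb E[F|\mathcal W,\Theta]-\mathbb E[F|\mathcal W]\|=o(\Delta)\quad\text{whenever } I(\Theta;X|\mathcal W)=O(\Delta^2).\tag{8}$$

Let $\hat X^+=\mathbb E[X|\mathcal W]$, computed under the conditioned law, and let $D=\hat X^+-\hat X$. Apply Lemma 2 under the original law, to $X$ given $W$, with $\Theta=(\mathbb 1_{\mathcal E},\Psi)$ and $w=\Delta^{3/2}$. Its right side is $O(\Delta^{1/4})$. Dividing by the probability of $\mathcal E$ gives
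$$\|D\|^2=O(\Delta^{1/8}).\tag{9}$$

For a vector-valued function $g$ of $X$, define the resampling operator
$$Kg=\mathbb E\big[\,\mathbb E[g|\mathcal W]\,\big|\,X\big].$$
It is self-adjoint, and $0\le K\le1$. Put
$$A_F=\|\mathbb E[F|\mathcal W]-KF\|^2=\tfrac1n\mathbb E\langle F,(K-K^2)F\rangle.$$

Draw $X^+$ from the posterior given $\mathcal W$, and set $G^+=(W-tX^+)/\sqrt t$. The pair $(G^+,G^\perp)$ is standard Gaussian and independent of $X^+$. Moreover,
$$V=\sqrt t\,G^++\sqrt{T-t}\,G^\perp+tX^+-F(X)-b(H-h).$$

Use Lemma 4 with $\Gamma=(G^+,G^\perp)$, $\Xi=X^+$, $f=tX^+-(KF)(X^+)$ and $\Theta=U$. The information term is at most $2R=O(\Delta^3)$.

By convexity, the divergence can only increase if we condition on all of $\Omega=(\mathcal W,X^+,G^\perp)$. By Fact 2(b), it is therefore at most
$$\frac12\int_0^u\big\|(KF)(X^+)-\mathbb E[F(X)+b(H-h)\,|\,Y_{u'},\Omega]\big\|^2du'.$$
Given $\Omega$, the variable $Y_{u'}$ is equivalent to an observation of $tX+bH$. Also, $(X^+,G^\perp)$ is independent of $X$ given $\mathcal W$. Thus $I(Y_{u'},\Omega;X|\mathcal W)=O(\Delta^2)$.

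By (8) and (4), the norm in the integral is at most $\sqrt{A_F}+O(\Delta J^{-1/2})+o(\Delta)$. Consequently,
$$\|\mathbb E_uG^+-\sqrt t\,L_u\|\le\sqrt{uA_F}+O(\Delta J^{-1/2})+o(\Delta).$$
Since $\mathbb E_u[X-\hat X^+]=t^{-1/2}\,\mathbb E_u[G^+-G]$, combining this with (7) gives
$$\|\mathbb E_u[X-\hat X^+]\|\le\sqrt{uA_F/t}+O(\sqrt{\Delta/J})+o(\sqrt\Delta).\tag{10}$$

### D. Removing the side information

The pair $(Y_u,U)$ is independent of $W$ given $Z_1$. Hence
$$\mathbb E_uH=\mathbb E_u[X-\hat X]=\mathbb E_u[X-\hat X^+]+\mathbb E_uD.$$
The bound (9) alone is too weak for the last term. We prove that
$$\|\mathbb E_uD\|=O(\sqrt{\Delta/J})+o(\sqrt\Delta).\tag{11}$$

Let $\tilde D=D+G_3/\sqrt t$, with $G_3$ a fresh standard Gaussian. Draw $\Theta$ from the conditional law of $(Y_u,U)$ given $\tilde D$, independently of everything else. Then
$$\|\mathbb E_uD\|=\|\mathbb E[\tilde D|\Theta]\|,\qquad I(\Theta;X,\mathcal W,G_3)=I(Y_u,U;\tilde D).$$
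Write $\tilde D=(X-\hat X)-(X-\hat X^+)+G_3/\sqrt t$. Lemma 3 bounds the first two terms, and Fact 1 bounds the third. This gives
$$\|\mathbb E_uD\|^2=O(1/t)\,\big(R+I(Y_u;\tilde D)\big).\tag{12}$$

By Fact 2(b),
$$I(Y_u;\tilde D)\le\frac12\int_0^u\|\mathbb E[V|Y_{u'},\tilde D]-TL_{u'}\|^2du'.$$
By Fact 2(a) and (9), $\tilde D$ carries only $o(t)$ information about the other variables, even conditionally. We treat the two parts of $V$ in turn.

*The Gaussian part.* Lemma 4, applied as in (6) but with $\Theta=\tilde D$, gives
$$\|\sqrt T\,\mathbb E[G_1|Y_{u'},\tilde D]-TL_{u'}\|=o(\Delta).$$

*The part $H$.* Comparing with the process in which $H=0$ gives $I(Y_{u'};X)\le u'b^2\|H\|^2/2=O(\Delta^2)$. Hence $I(Y_{u'},\tilde D;X)=o(t)$. Apply Lemma 3 with a fresh copy of $W$, for which the conditional mean of the estimation error given $X$ is $h$. This gives $\|\mathbb E[h|Y_{u'},\tilde D]\|=o(1)$. By (4),
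$$b\,\|\mathbb E[H|Y_{u'},\tilde D]\|=O(\Delta J^{-1/2})+o(\Delta).$$

Therefore $I(Y_u;\tilde D)=O(\Delta^2/J)+o(\Delta^2)$, and (12) proves (11).

### E. The spectral bound

Substituting (6), (10) and (11) into (5) gives
$$R\le\frac{b^2}{4t}\Big(t\sqrt A+\sqrt{A_F}\Big)^2+\big(O(J^{-1/2})+o(1)\big)\Delta^3.\tag{13}$$

Let $\pi$ be the spectral measure of the function $X$ under $K$, so that $\frac1n\mathbb E\langle X,g(K)X\rangle=\int g\,d\pi$. Add an atom at $0$ to make its total mass $P$.

By (9), $\|h-(1-K)X\|=o(1)$. It follows that
$$M=\int(1-\lambda)\,d\pi+o(1),\qquad A=\int\lambda(1-\lambda)\,d\pi+o(1),$$
$$\sqrt{A_F}\le t\sqrt A+b\Big(\int\lambda(1-\lambda)^3d\pi\Big)^{1/2}+o(\Delta).$$

Define
$$\xi=\frac{3(1+p)}{1+\int(1-\lambda)\,d\pi},\qquad y=\xi(1-\lambda).$$
Then $b/t=\xi+O(J^{-1/4})+o(1)$ and $\int y\,d\pi=3(1+p)-\xi$. Thus (13) becomes
$$R\le\frac{t^3}4\big(2\sqrt a+\sqrt{a'}\big)^2+\big(O(J^{-1/4})+o(1)\big)\Delta^3,$$
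where $a=\int y(\xi-y)\,d\pi$ and $a'=\int y^3(\xi-y)\,d\pi$.

**Lemma 5.** Let $\xi>0$, and let $\pi$ be a measure of mass $P$ on $y\in[0,\xi]$ with $\int y\,d\pi=3(1+p)-\xi$. Then $(2\sqrt a+\sqrt{a'})^2\le32p(1+p)$.

The proof is in Appendix C. Since
$$8p(1+p)t^3=(1+o(1))\frac{p\Delta^3}{27(1+p)^2},$$
letting $\Delta\to0$ and then $J\to\infty$ proves Theorem 3. ∎

## IX. Theorem 4: Achievability with private noise

### A. Coding scheme

The bound (3) is continuous in $(P,q)$. We may therefore assume that $q<P$, and analyze a scheme for which $|X|^2/n\to P$ in probability. To meet the hard constraint, run it with a slightly smaller $P$ and send zero in the rare event of a violation.

Put
$$\varepsilon=\frac qv,\qquad P_0=P-q,\qquad\kappa=\frac v{1+v},\qquad\rho=\frac v{\sqrt{1+v}}.$$

**Codebook.** Independently for each message $m$, choose a uniformly random orthogonal projection $\Pi_m$ of rank $\lfloor\varepsilon n\rfloor$. Choose $\mu_m$ uniformly among vectors in its kernel with $|\mu_m|^2=nP_0$.

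**Encoder.** Alice sends $X=\mu_m+\sqrt v\,\Pi_mG_A$, where $G_A$ is a private standard Gaussian vector.

**Decoder.** For each $m$, Bob computes
$$\nu=\frac{|Y|^2}n,\qquad\theta=\frac{|\Pi_mY|^2}{\varepsilon n},\qquad r=\frac{\langle Y,\mu_m\rangle}n.$$
Let $\mathcal A$ be the compact set of triples $(\nu,\theta,r)$ satisfying $\theta\ge\kappa$, $\nu\ge\varepsilon\theta$, $r^2\le P_0\nu$, and
$$\nu+P-2\varepsilon\kappa-2\varepsilon\rho\sqrt{\theta-\kappa}-2r\le N.\tag{14}$$
Bob lists $m$ if its triple is within a small distance $\eta$ of $\mathcal A$.

### B. The transmitted message is listed

Give James the message $m$. Conditionally on $(m,Z)$, we have $X=\hat X+\tilde X$, where $\hat X=\mu_m+\kappa\Pi_mZ$ and $\tilde X\sim\mathcal N(0,\kappa\Pi_m)$ is independent of $S$.

Set $Y_0=\hat X+S$ and $\tau=|\Pi_mY_0|/\sqrt{\varepsilon n}$. With probability tending to one, uniformly over attacks, the following hold up to $o(1)$:
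$$\nu=\frac{|Y_0|^2}n+\varepsilon\kappa,\qquad\theta=\kappa+\tau^2,\qquad r=\frac{\langle Y_0,\mu_m\rangle}n,\qquad\frac{|\Pi_m\hat X|^2}n=\varepsilon\rho^2.$$
By Cauchy–Schwarz,
$$N\ge\frac{|Y_0-\hat X|^2}n\ge\nu-\varepsilon\kappa-2r-2\varepsilon\rho\tau+P_0+\varepsilon\rho^2-o(1).$$
Since $P_0+\varepsilon\rho^2=P-\varepsilon\kappa$, this is (14) up to $o(1)$. By compactness, $m$ is listed.

### C. The list is small

Let $\ell(z)=z-1-\ln z$, and define
$$E(\nu,\theta,r)=\frac\varepsilon2\,\ell(\theta/\nu)+\frac{r^2}{2P_0\nu},\qquad R^*=\min_{\mathcal A}E.$$

Fix a received vector with $|Y|^2=n\nu$. By rotation invariance, we may instead fix the codeword and take $Y$ uniform on its sphere. A $\mathcal N(0,\nu I)$ vector has a uniform direction, independent of its concentrated norm. For that vector, $\theta$ and $r$ are independent scaled $\chi^2$ and Gaussian variables, with joint rate function $E$.

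Fix $R<R'<R^*$. For small $\eta$ and large $n$, Chernoff bounds show that a random codeword has its triple within $2\eta$ of $\mathcal A$ with probability at most $e^{-nR'}$. This bound is uniform in $Y$.

Cover the ball of radius $\sqrt n(\sqrt P+\sqrt N)$ by a net of size $e^{c_0n}$. Choose it fine enough that passing to the nearest net point changes every triple by at most $\eta$. The probability that some received vector lists more than $L$ messages is at most
$$e^{c_0n}e^{-n(R'-R)(L+1)}.$$
This tends to zero for a large constant $L$. Hence every $R<R^*$ is achievable with constant lists and no key.

For unique decoding, identify messages with polynomials $f_m$ of degree at most $n$ and zero constant term, over a field of size between $n^2$ and $2n^2$. The key is a uniform pair $(k_1,k_2)$ of field elements. Alice encodes $(m,f_m(k_1)+k_2)$ with the list code. This pair, and hence Bob's list, is independent of $k_1$. Each wrong entry therefore passes the key check with probability at most $1/n$.

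### D. Evaluating the rate

Take $(\nu,\theta,r)\in\mathcal A$, and put
$$\tau=\sqrt{\theta-\kappa},\qquad\gamma=\varepsilon\rho=\frac q{\sqrt{1+v}},\qquad x=\theta-\nu.$$
Completing the square in (14) gives $x+2r\ge\Delta'+(\tau-\gamma)^2$. Write $x=x_+-x_-$ for its positive and negative parts, and set $w=(\tau-\gamma)^2+x_-$. Then
$$x_++2r\ge\Delta'+w.$$

Let $\omega=\max\{\theta,\nu\}=\kappa+\tau^2+x_-$. Since $q\le1$, we have $\kappa+\gamma^2\le1$. Therefore
$$\omega\le1+2\gamma\sqrt w+w\le(1+\gamma)(1+w).$$

The bound $\ell''(z)=z^{-2}$ implies $\ell(\theta/\nu)\ge x^2/(2\omega^2)$. By Cauchy–Schwarz,
$$E\ge\frac{\varepsilon x_+^2}{4\omega^2}+\frac{r^2}{2P_0\omega}\ge\frac{(\Delta'+w)^2}{4\omega^2/\varepsilon+8P_0\omega}.$$
For $w\ge0$ and $0<\Delta'\le2$,
$$\frac{1+w}{\Delta'+w}\le\frac1{\min\{\Delta',1\}},\qquad\frac{1+w}{(\Delta'+w)^2}\le\frac1{\Delta'^2}.$$
So $R^*$ is at least (3), which proves Theorem 4. ∎

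### E. Proof of Theorem 1

On $\mathcal O$ we have $\Delta\le\min\{2,3(P+1)/4\}$ and $\alpha\ge1/2$. Also $1-\alpha=\Delta/((P+1)(1+\alpha))$. From (1),
$$C_{\rm rand}\asymp\frac{P\Delta^2}{(P+1)^2},\qquad C_{\rm rand}=\big(1+O(1/P)\big)\frac{\Delta^2}{8P}\ \text{ for large }P.\tag{15}$$

Take $q=p$ and $1+v=3(1+p)^2/\Delta$ in Theorem 4. Then $v\ge3$ and $\Delta'=2\Delta/3$.

For fixed $P$ and $\Delta\downarrow0$, the rate (3) is $(1+o(1))p\Delta^3/(27(1+p)^2)$. Together with Theorem 3, this proves (b). Part (a) follows from monotonicity in $N$ and $C_{\rm short}\le C_{\rm rand}$.

With the same parameters, the reciprocal of (3) is at most
$$\frac94\Big[\frac{18(P-p)}{\Delta^2}+\frac{192}{p\Delta^3}\Big].$$
Since $p\asymp P/(P+1)$, this and (15) give the lower bound in (d). The upper bound follows from $C_{\rm short}\le C_{\rm rand}$ and, when $\Delta\le1/100$, from Theorem 2.

For (c), we may assume $P\Delta\ge25$. Take $q=1$ and $v=\sqrt{P/\Delta}$. Then $\Delta'\ge\Delta(1-4/\sqrt{P\Delta})$, and (3) is at least
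$$\frac{\Delta'^2}{(1+v^{-1/2})^2(8P+16v)}\ge\big(1-O((P\Delta)^{-1/4})\big)\frac{\Delta^2}{8P}.$$
Comparison with (15) completes the proof. ∎

## X. Concluding remarks/future directions

1. The exact value of $C_{\rm short}$ at a fixed interior point of $\mathcal O$ remains open. The spectral measure exists at every SNR, but our information estimates are sharp only when Bob's effective SNR is much smaller than James's.
2. With any positive key rate $R_{\rm key}$, a one-time pad makes our codes perfectly secret at every rate below $\min\{R_{\rm key},C_{\rm short}\}$. The secrecy capacity considered in [1] is therefore positive exactly when $\Delta>0$, for every such key rate.
3. Our list size is constant in $n$ but grows as $\Delta\downarrow0$. We have not determined the smallest list size that permits a positive rate.

## Appendix A. Proofs of basic lemmas

*Proof of Lemma 1.* James sends zero whenever the planned vector exceeds his budget. Given $\mathcal E$, the error probability of this legal attack still tends to zero. Applied to the planned output, Bob's decoder therefore fails with probability at most $\eta+o(1)$.

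Conditioning multiplies each probability of $U$ by at most $1/\Pr(\mathcal E)$. So the entropy of the message given the key remains $R-o(1)$. The list form of Fano's inequality gives the claim. ∎

*Proof of Lemma 2.* Let $v^\Theta(s)$ be the corresponding error when $\Theta$ is also known, and let $Y_w$ be the fresh observation at SNR $w$. By Fact 2(a),
$$\frac12\int_0^w(v-v^\Theta)\,ds=I(\Theta;Y_w|\mathcal W)\le I(\Theta;F|\mathcal W).$$
The integrand is at least $v(w)-v^\Theta(0)$. The quantity to be bounded equals $v(0)-v^\Theta(0)$. ∎

## Appendix B. Proof of Proposition 5

Choose $\alpha_0\in(1/2,1)$ with $\alpha_0^2(P+1)<N$. The attack $S=-\alpha_0Z$ gives Bob an observation of $X$ at SNR $s=(1-\alpha_0)^2/\alpha_0^2<1$. Lemma 1 gives $I(X;Y)\ge R-o(1)$.

Since $X$ is a function of $U$, we also have $I(X;Z)\le R+o(1)$. Fact 2(a), applied between SNRs $s$ and $1$, now shows that $\|X-\mathbb E[X|Z]\|=o(1)$.

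Next let James send $-\mathbb E[X|Z]$ plus independent Gaussian noise of variance $(N-P)/2$. This meets his budget with probability tending to one. It gives $I(U;Y)=o(1)$, so $R=0$. ∎

## Appendix C. Proof of Lemma 5

Let $m_j=\int y^jd\pi$. Then $m_1+\xi=3(1+p)$ and $a=\xi m_1-m_2$.

*Case 1: $p=1$ or $2m_1\le p\xi$.* The identity
$$p(1+p)(6-\xi)-2m_1=(1-p)(p\xi-2m_1)$$
gives $m_1\le p(1+p)(6-\xi)/2$. Also $a'\le\xi^2m_2/4$. By Cauchy–Schwarz,
$$(2\sqrt a+\sqrt{a'})^2\le\Big(4+\frac{\xi^2}4\Big)\xi m_1\le\frac{p(1+p)}2\,\xi(6-\xi)\Big(4+\frac{\xi^2}4\Big).$$
The claim follows from
$$64-\xi(6-\xi)\Big(4+\frac{\xi^2}4\Big)=\frac14(\xi-4)^2(\xi^2+2\xi+16)\ge0.$$

*Case 2: $p=P<1$ and $2m_1>p\xi$.* Here $\xi<4$. Put $\bar y=m_2/m_1$ and $y_1=m_1/p$. Cauchy–Schwarz gives $\bar y\ge y_1>\xi/2$ and $m_3\ge m_2\bar y$.

Multiply the tangent bound $y(\xi-y)\le\bar y^2-(2\bar y-\xi)y$ by $y^2$ and integrate. This gives $a'\le m_1\bar y^2(\xi-\bar y)=a\bar y^2$. Hence
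$$(2\sqrt a+\sqrt{a'})^2\le m_1(\xi-\bar y)(2+\bar y)^2.$$
Because $\xi<4$, the right side decreases in $\bar y$ for $\bar y\ge\xi/2$. Replacing $\bar y$ by $y_1$ bounds it by $p(1+p)\,y_1(3-y_1)(2+y_1)^2$. Finally,
$$32-y_1(3-y_1)(2+y_1)^2=(y_1-2)^2(y_1^2+5y_1+8)\ge0.\qquad∎$$
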